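# Anomalous Decay of the Composite Fermion Propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons in the lowest Landau level at filling fraction $\nu=1/q$, $q$ even, described as composite fermions coupled to a Chern–Simons gauge field. Bosonization suggests that this system is not a Landau Fermi liquid (LFL), but does not settle the question. We prove that the equal-time composite fermion propagator does not have the LFL form. The proof uses no expansion, no trial wave function and no linearization of the Fermi surface. It applies to every state of bounded energy per particle, for any repulsion $|x|^{-\alpha}$ with $0<\alpha<2$. In the thermodynamic limit, the momentum distribution is Hölder continuous of every order below $\min(q/2,\,2-\alpha)$. For Coulomb interactions at $\nu=1/2$, the anomalous exponent is therefore at least $1$, the value conjectured from trial wave functions. Our estimates are upper bounds, and Landau level mixing is not included.

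## 1 Introduction

This paper deals with two-dimensional, spin-polarized electrons in a strong magnetic field at filling fractions $\nu=\frac12,\frac14,\dots$. Attaching $q=1/\nu$ flux quanta to each electron produces fermions in zero mean field, coupled to a gauge field [2]. A repulsion $|x|^{-\alpha}$ between the electrons generates a transverse current-current interaction $\sim|k|^{-\alpha}$. Coulomb repulsion corresponds to $\alpha=1$ and screened repulsion to $\alpha=2$.

We ask whether these fermions form a LFL. In a two-dimensional LFL, the momentum distribution has a jump $Z>0$ and the equal-time propagator decays like $|\xi|^{-3/2}$, so that
$$\int_{R\le|\xi|\le2R}|G(\xi)|^2\,d^2\xi\ \sim\ Z^2/R .\tag{1}$$

Fröhlich and Götschmann [1] speak of a marginal Fermi liquid (MFL) when the decay is faster by at least a fractional power, without being exponential. For transverse interactions in $d$ dimensions, their bosonization calculation gives a LFL if $\alpha<d-1$. If $\alpha\ge d-1$, it is compatible with both a LFL and a MFL, and they argue for the latter. The quantum Hall fluid is their physical example.

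Other versions of bosonization disagree with each other. The quasiparticles are destroyed in [3] and survive in [4]. Renormalization group calculations support non-Fermi liquid behaviour, but they expand in $\alpha-1$ or in an inverse number of flavours [5,6]. The flavour expansion alone is not controlled [7]. Rigorous bosonization has been developed for dense gases with density-density interactions; see [8] and references therein.

A second line of work starts from the singular gauge transformation. Girvin and MacDonald [9] found the decay $|\xi|^{-q/2}$ for composite *bosons* in Laughlin's state. Pitaevskii and Stringari [10] excluded their condensation by an uncertainty inequality. For fermions, the magnetoplasmon causes a logarithmic divergence of the quasiparticle weight in perturbation theory [2,11]. Bares and Wen [12] found such a logarithm for a Jastrow–Slater wave function and suggested that it exponentiates to $|k-k_F|^{q/2}$. Milovanović [13] applied this to $\nu=\frac12$ and noted that the exponentiation was unproved. We know of no earlier proof that the jump is absent in the interacting system.

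We give such a proof. *For Coulomb interactions at $\nu=\frac12$, the left side of (1) is at most $C_\epsilon R^{-2+\epsilon}$, and the momentum distribution is Hölder continuous of every order below $1$.* We work with the exact flux-attached field, rather than the purely transverse effective model of [1]. The difference is discussed at the end of Sect. 4.

The paper is organized as follows.

In Sect. 2, we define the propagator and formulate a weak bound on density fluctuations. This bound follows from the energy, and it is the only place where the interaction enters.

In Sect. 3, we remove the magnetoplasmon cloud from the composite fermion field, one length scale at a time. The physical picture is that of the neutral quasiparticles of [11,14]. The use of logarithmic test functions follows McBryan and Spencer [15]. A pointwise estimate of this kind gives only $|\xi|^{-1}$ at $\nu=\frac12$, which is *weaker* than the free decay. The main step is to show that the dressed fields of different cells still nearly anticommute, so that the gain survives smearing.

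In Sect. 4, we state and prove the theorem and discuss three classes of interactions. Two appendices contain the remaining estimates.

## 2 Composite Fermions and Density Fluctuations on Large Scales

We identify the plane with $\mathbb C$ and set
$$a=\bar\partial+z/2,\qquad a^*=-\partial+\bar z/2,\qquad [a,a^*]=1 .$$
The lowest Landau level (LLL) is the kernel of $a$. When filled, it has density $1/\pi$. Let $\rho=\nu/\pi$, and let $\Lambda$ be a disc of area $N/\rho$.

A *LLL state* is a normalized, antisymmetric $\Psi(z_1,\dots,z_N)$ with $a_i\Psi=0$ for all $i$. We write $\langle F\rangle=\langle\Psi,F\Psi\rangle$, $\varrho(f)=\sum_if(z_i)$ and $\Gamma(h)=h\otimes\cdots\otimes h$. The open disc of radius $r$ about $y$ is $B(y,r)$.

If $\psi$ is the electron field, the composite fermion field is
$$\chi(y)=\Gamma(u_y)\psi(y),\qquad u_y(z)=\Big(\frac{\bar z-\bar y}{z-y}\Big)^{q/2}.$$
Since $q$ is even, $U=\prod_{i<j}u_{z_i}(z_j)$ is a symmetric function of modulus one, and $\chi=U^*\psi U$. Hence $\chi$ obeys the canonical anticommutation relations (CAR). We put $\chi^+=\chi$, $\chi^-=\chi^*$ and $\chi^\tau(g)=\int g(y)\chi^\tau(y)\,d^2y$. Then $\|\chi^\tau(g)\|\le\|g\|_2$.

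The propagator is $G(x,y)=\langle\chi^*(y)\chi(x)\rangle$. We consider two averages over the sample:
$$\bar G_N(\xi)=\frac1{|\Lambda|}\int_\Lambda G(x,x+\xi)\,d^2x,\qquad 
\mathcal G_N(\xi)=\frac1{|\Lambda|}\int_\Lambda |G(x,x+\xi)|\,d^2x .$$
The second is invariant under static gauge transformations. We have $|G|\le1/\pi$ and $\int|G(x,y)|^2d^2y\le G(x,x)$. Thus $\bar G_N$ has weak limit points $\bar G$ in $L^2$ as $N\to\infty$. The Fourier transform $n(k)$ of such a limit is the *momentum distribution*.

We impose one condition on the sequence of states. Let
$$S_N(k)=\frac1N\Big\langle\Big|\sum_ie^{ik\cdot z_i}-\rho\int_\Lambda e^{ik\cdot z}d^2z\Big|^2\Big\rangle .$$
We require, for some $0<\sigma\le2$, some $A<\infty$ and all $s\ge1$, that
$$\limsup_{N\to\infty}\int\frac{S_N(k)}{(1+s^2k^2)^2}\,d^2k\ \le\ A\,s^{-\sigma}.\tag{2}$$
A uniformly bounded structure factor gives $\sigma=2$. For long-range repulsion, (2) follows from the energy
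$$H_N=\sum_{i<j}v(z_i-z_j)-\rho\sum_i\int_\Lambda v(z_i-z)\,d^2z+\frac{\rho^2}2\iint_{\Lambda^2}v(z-z')\,d^2z\,d^2z' .$$

**Proposition 1.** *Let $v=|x|^{-\alpha}$ with $0<\alpha<2$. Every sequence of LLL states with $\langle H_N\rangle\le \mathrm{const}\cdot N$ satisfies (2) with $\sigma=2-\alpha$. The infimum of $\langle H_N\rangle$ over LLL states is at most $\mathrm{const}\cdot N$, so ground states are included.*

The proof is in Appendix A.

We now fix a number $p>1$ and then a large integer $K$. Both are chosen in Sect. 4. We set
$$r_\ell=K^{\ell+1}\quad(\ell\ge0),\qquad M=11+\lceil\ln K\rceil,\qquad \eta=\nu q^2/2=q/2 .$$
Constants $C$ may depend on $q,\sigma,A,p$, and constants $C_K$ also on $K$. Neither depends on $N$ or on the level $\ell$.

Let $D_j(y)$ be the supremum of $|\varrho(f)-\rho\int f|$ over $f\in C^2_c(B(y,3r_j))$ with $|\nabla^hf|\le r_j^{-2-h}$ for $h\le2$. The density fluctuations near $y$ on scales up to $r_\ell$ are measured by
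$$\Delta_\ell(y)=r_\ell^{-1}\Big(1+\sum_{j=0}^{\ell}r_jD_j(y)\Big).$$
These are functions of the particle positions, and $\Delta_{\ell-1}\le K\Delta_\ell$.

Write $\mathrm{Av}\,F=\limsup_N|\Lambda|^{-1}\int_\Lambda F$. In Appendix A we show that LLL states satisfying (2) obey
$$\langle\Gamma(1+f)\rangle\le e^{\int f/\pi}\quad(f\ge0),\qquad 
\sup_{N,\ell,y}\langle e^{t\Delta_\ell(y)}\rangle<\infty\quad(t>0),\tag{3}$$
$$\mathrm{Av}\,\langle\Delta_\ell^2\rangle\le C(\ell+2)^2r_\ell^{-\sigma}.\tag{4}$$

## 3 Dressed Fields and Anticommutation Relations

**Cells.** A cell of level $\ell$ is a square of side $r_\ell$. We use the same letter for a cell and its centre. Its *halo* is $c^*=B(c,2r_\ell)$. Two cells of level $\ell$ are *separated* if their centres are at least $11r_\ell$ apart.

Take a cell of level $L$, divide it into $K^2$ children, and continue down to level $0$. At each level, keep only the children whose position within the parent lies in one prescribed class of $(\mathbb Z/M)^2$. Let $\mathcal A$ be the union of the surviving cells of level $0$.

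There are $M^{2L}$ choices of classes, and the resulting sets $\mathcal A$ partition the original cell. In this section we fix one choice and consider only surviving cells. Distinct cells of the same level are then separated.

**Dressing.** Put $\beta_y(z)=\dfrac q{2(z-y)}$, so that $\bar\partial u_y=\overline{\beta_y}\,u_y$.

For each child $c$, of side $r$, of a cell $Q$, Appendix B constructs a real function $\theta_c\in C_c^\infty(Q^*)$. It is a truncation of $q\ln(Kr/|z-c|)$, and it is *constant on $B(c',4r)$ for every child $c'$ of $Q$*. We define
$$w_c=-\bar\partial\theta_c,\qquad w_y^Q=\sum_{c:\ y\in c\subsetneq Q}w_c\qquad(y\in\mathcal A\cap Q).$$
The terms of this sum have disjoint supports in $Q^*$, and all of them vanish near $\mathcal A$. The dressed fields are
$$\Xi^\tau_Q(y)=\Gamma(1-\tau a^*w^Q_y)\,\chi^\tau(y),\qquad \Xi_Q^\tau(g)=\int g(y)\,\Xi^\tau_Q(y)\,d^2y ,$$
for $g$ supported in $\mathcal A\cap Q$. Writing $g_c=g1_c$, disjointness of the supports gives
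$$\Xi_Q^\tau(g)=\sum_{c\text{ child of }Q}\Gamma(1-\tau a^*w_c)\,\Xi_c^\tau(g_c).\tag{5}$$

The operators $a^*$ can be eliminated from scalar products exactly.

**Lemma 2.** *Let $O$ be open, $y,y'\notin O$ and $w,w'\in C_c^\infty(O)$. Suppose $\phi,\phi'\in L^2$ satisfy $a\phi=\tau\overline{\beta_y}\phi$ and $a\phi'=\tau\overline{\beta_{y'}}\phi'$ in $O$. Then*
$$\langle(1-\tau a^*w')\phi',(1-\tau a^*w)\phi\rangle=\langle\phi',b\,\phi\rangle,$$
*where*
$$b=1-\beta_{y'}w-\overline{\beta_yw'}+\overline{w'}w+\overline{(\bar\partial w'+\tau\overline{\beta_{y'}}w')}\,(\bar\partial w+\tau\overline{\beta_y}w).\tag{6}$$

*Proof.* Both $\phi$ and $\phi'$ are smooth in $O$, so we may integrate by parts. The two terms linear in $a^*$ give $-\beta_{y'}w-\overline{\beta_yw'}$. In the quadratic term, use $aa^*=1+a^*a$ and $a(w\phi)=(\bar\partial w+\tau\overline{\beta_y}w)\phi$. ∎

Call an antisymmetric $N$-particle vector $\Psi$ *regular in $O$* if $a_i\Psi=0$ whenever $z_i\in O$. In this section, $\Psi$ need only be regular in the halos under consideration, and it need not be normalized.

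To apply Lemma 2, fix the particles in $\mathcal A$. As a function of the others, $\chi^\tau(g)\Psi$ is a superposition over $y$: an integral if $\tau=+$, a finite sum if $\tau=-$. Each term satisfies the hypothesis of the lemma in each variable. Formulas with unsmeared fields are meant in this sense. In particular, the dressed vectors are square integrable.

The lemma is local. It may be used on some of the disjoint supports alone, in the presence of operators that involve only other regions.

**Multipliers.** Two multiplication operators result from Lemma 2.

- For children $c,c'$ of $Q$, of side $r$, let $X_{cc'}(y,y')=\Gamma(b)$, with $w=w_c$ and $w'=w_{c'}$ in (6). It is antiholomorphic in $y\in B(c,4r)$ and holomorphic in $y'\in B(c',4r)$. It involves no particle in the halo of any child.
- For a cell $c$, let $m_c(y,\zeta)=\Gamma(1-\beta_\zeta w_y^c)$. This is the case $w'=0$ of (6). It is holomorphic in $\zeta\notin c^*$ and involves only particles in $c^*\setminus\mathcal A$.

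**Lemma 3.** *For large $K$ there is a constant $B=B(K)$ with the following properties. Let $Q$ have level $\ell$, let $c,c'$ be children of $Q$, and let $|\zeta-c|,|\zeta'-c'|\le3r_{\ell-1}$.*

*(a) There are real numbers $E_{cc'}=E_{c'c}$, independent of $\tau,\zeta,\zeta'$, such that for all $y\in Q$*
$$|\ln X_{cc'}(\zeta,\zeta')-E_{cc'}|\le B\Delta_\ell(y),\qquad |E_{cc'}|\le C_K,\qquad e^{E_{cc}}\le CK^{-\eta}.$$

*(b) $|X_{cc}(\zeta,\zeta')|\le\Gamma(1+\omega_c)$, where $0\le\omega_c\le1$, $\operatorname{supp}\omega_c\subset\operatorname{supp}w_c$ and $\int\omega_c\le C$.*

*(c) If $e$ is a cell of level $j\in\{\ell-1,\ell\}$, $y\in\mathcal A\cap e$ and $|\zeta''-e|\ge8r_j$, then $|\ln m_e(y,\zeta'')|\le B\Delta_\ell(y)$.*

The proof is in Appendix B. For $y\in\mathcal A$, with $c$ the cell of level $\ell-1$ containing $y$, define
$$Y_\ell(y)=\min(1,\Delta_\ell(y))\,e^{2B\Delta_\ell(y)},\qquad 
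P_\ell(y)=K^{-\eta}+1_{\{B\Delta_\ell(y)>1\}}\,\Gamma(1+\omega_c).$$
Since $|e^t-1|\le\min(1,|t|)e^{|t|}$, the lemma gives, in the stated ranges,
$$|X_{cc}|\le CP_\ell,\qquad |m_e-1|\le C_KY_\ell,\qquad |X_{cc'}m_c-e^{E_{cc'}}|\le C_KY_\ell .\tag{7}$$

**Pairing of two cells.** Let $c,c'$ be separated cells of side $r$, and let $g,g'$ be supported in $\mathcal A\cap c$ and $\mathcal A\cap c'$.

Let $F(y,\zeta)$ be a bounded function of the particles outside $\mathcal A\cup c'^*$, holomorphic in $\zeta$ for $|\zeta-c'|\le3r$. Let $F'(y',\zeta)$ have the same properties with $c$ and $c'$ exchanged. Define
$$I[F',F]=\iint\overline{g'(y')}g(y)\,\big\langle F'(y',y)\chi^\tau(y')\Psi,\ F(y,y')\chi^\tau(y)\Psi\big\rangle\,d^2y\,d^2y',$$
$$\|F\|_g^2=\int|g(y)|^2\,\Big\langle\sup_{|\zeta-c'|=3r}|F(y,\zeta)|^2\Big\rangle\,d^2y ,$$
and similarly $\|F'\|_{g'}$.

**Lemma 4.** *We have $|I[F',F]|\le C\|F'\|_{g'}\|F\|_g$. If $F=m_c$, the factor $\|F\|_g$ may be replaced by $\sup_{|\tilde g|\le|g|}\|\Xi^\tau_c(\tilde g)\Psi\|$. The same holds, independently, for $F'=m_{c'}$.*

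*Proof.* Write
$$F(y,y')=\oint_{|\zeta-c'|=3r}\frac{d\zeta}{2\pi i}\,\frac{F(y,\zeta)}{\zeta-y'},$$
and absorb $r/(\zeta-y')$, of modulus at most one, into $g'$. Treat $F'$ in the same way. For fixed points on the two contours, the double integral is a scalar product of two vectors. Each vector satisfies a bound of the form
$$\Big\|\int \tilde g(y)F(y,\zeta)\chi^\tau(y)\Psi\,d^2y\Big\|^2\le\int|\tilde g(y)|^2\,\langle|F(y,\zeta)|^2\rangle\,d^2y .\tag{8}$$

To prove (8), fix the configuration $\mathcal Z$ of the particles outside $\mathcal A$. The operator then acts on the particles in $\mathcal A$ as their own composite fermion field, smeared with
$$\tilde g(y)\,F(y,\zeta;\mathcal Z)\prod_{z\in\mathcal Z}u_y(z)^\tau .$$
Apply the CAR bound and integrate over $\mathcal Z$.

If $F=m_c$, first apply Lemma 2 backwards inside $c^*$. This is allowed because $F'$ does not involve particles there. It replaces $m_c(y,y')\chi^\tau(y)$ by $\Xi_c^\tau(y)$, which is independent of $y'$. Then proceed as before. ∎

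We can now prove the central estimate.

**Proposition 5.** *There are constants $C_1$, independent of $K$, and $C_2=C_2(K)\ge1$ with the following property. Define*
$$W_0=1,\qquad W_\ell(y)=C_1P_\ell(y)W_{\ell-1}(y)+C_2Y_\ell(y)^2 .\tag{9}$$
*If $Q$ has level $\ell$, $\Psi$ is regular in $Q^*$ and $g$ is supported in $\mathcal A\cap Q$, then*
$$\|\Xi^+_Q(g)\Psi\|^2+\|\Xi^-_Q(\bar g)\Psi\|^2\le\int|g(y)|^2\langle W_\ell(y)\rangle\,d^2y .\tag{10}$$

*Proof.* For $\ell=0$ this is the CAR. Assume it at level $\ell-1$, insert (5), and expand both squares.

*Diagonal terms.* By Lemma 2, the two factors $\Gamma(1-\tau a^*w_c)$ may be replaced by $X_{cc}(y,y')$. We apply Cauchy's formula in $\bar y$ and in $y'$ on the circle of radius $3r_{\ell-1}$ about $c$. The term is then at most $C$ times the supremum of
$$\big|\big\langle\Xi_c^\tau(g_1)\Psi,\ X\,\Xi^\tau_c(g_2)\Psi\big\rangle\big|,\qquad X=X_{cc}(\zeta,\zeta'),\quad |g_1|,|g_2|\le|g_c| .$$
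The operator $X$ involves only particles outside $c^*$. Thus $|X|^{1/2}$ commutes with $\Xi_c^\tau$, and $|X|^{1/2}\Psi$ is regular in $c^*$. We apply the Schwarz inequality, and then the induction hypothesis to this vector. By (7), the diagonal terms sum to at most
$$C\int|g|^2\langle P_\ell W_{\ell-1}\rangle .$$

*Off-diagonal terms.* For $c\ne c'$, Lemma 2 shows that the term equals $I[m',Xm]$, where $m=m_c$, $m'=m_{c'}$ and $X=X_{cc'}$. With $E=E_{cc'}$, we have the identity
$$I[m',Xm]=e^EI[1,1]+I[m',Xm-e^E]+e^EI[m'-1,m]+e^EI[m'-1,1-m].\tag{11}$$

*The first term on the right cancels between the two squares in (10).* Indeed, $E_{cc'}$ is symmetric and independent of $\tau$, and
$$\langle\chi(g_{c'})^*\chi(g_c)\rangle+\langle\chi(g_c)\chi(g_{c'})^*\rangle=0 .$$

For the other three terms, put
$$\mathcal N_c^2=\int_c|g|^2\langle W_{\ell-1}\rangle,\qquad \mathcal Y_c^2=\int_c|g|^2\langle Y_\ell^2\rangle .$$
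Lemma 4, (7) and the induction hypothesis bound these terms by
$$C_K(\mathcal N_{c'}\mathcal Y_c+\mathcal Y_{c'}\mathcal N_c+\mathcal Y_{c'}\mathcal Y_c).$$
There are at most $K^2$ children. By Young's inequality, the sum over pairs is at most
$$K^{-\eta}\sum_c\mathcal N_c^2+C_K\sum_c\mathcal Y_c^2 .$$
Since $P_\ell\ge K^{-\eta}$, (10) follows. ∎

## 4 Composite Fermion Propagator

**Theorem.** *Let a sequence of LLL states at filling fraction $\nu=1/q$, $q$ even, satisfy (2). Let $0<\gamma<\min(q/2,\sigma)$. Then:*

*(a) There is a constant $C_\gamma$ such that, for all $R\ge1$,*
$$\limsup_{N\to\infty}\int_{R\le|\xi|\le2R}\mathcal G_N(\xi)^2\,d^2\xi\ \le\ C_\gamma\,R^{-2\gamma}.$$

*(b) Every limiting momentum distribution $n$ belongs to the Hölder class $C^\gamma(\mathbb R^2)$. In particular, it has no jump.*

The proof has three steps.

**Step 1: the weight.** Since $\Delta_0\ge1/K$, we have $W_0\le K^2Y_0^2$. Iterating (9) gives
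$$W_L\le C_KC^L\sum_{\ell=0}^LY_\ell^2\prod_{j=\ell+1}^LP_j .$$

Call level $j$ *bad* if $B\Delta_j>1$. On every other level, $P_j=K^{-\eta}$. Let $\Omega=\Gamma(1+\sum_{c\ni y}\omega_c)$, which has $L$ terms with disjoint supports. We distinguish the largest bad level above $\ell$, and use $j=\ell$ if there is none. This yields
$$Y_\ell^2\prod_{j>\ell}P_j\le C_K2^L\,\Omega\,e^{4B\Delta_\ell}\sum_{j=\ell}^LK^{-\eta(L-j)}\min(1,\Delta_j^2).$$

Let $N_y$ be the number of particles in $B(y,1)$. By (3) and Lemma 3(b), the $L^p$ norm of $(1+N_y)\,\Omega\,e^{4B\Delta_\ell}$ with respect to $|\Psi|^2$ is at most $C_KC^L$. Hölder's inequality gives
$$\langle(1+N_y)W_L(y)\rangle\le\mu(y):=C_KC^L\sum_{j=0}^LK^{-\eta(L-j)}\big\langle\min(1,\Delta_j(y)^2)\big\rangle^{1-1/p}.\tag{12}$$
The function $\mu$ does not depend on the choice of cells or classes. It is bounded uniformly in $N$.

By (4) and Jensen's inequality,
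$$\mathrm{Av}\,\mu\le C_KC^LK^{-\gamma'L},\qquad \gamma'=\min\big(\eta,\ \sigma(1-1/p)\big).$$
Choose $p$ so that $\gamma'>\gamma$. Then choose $K$ so large that Lemma 3 holds and $CM^2\le K^{\gamma'-\gamma}$. This is possible because $C$ is independent of $K$ and $M\sim\ln K$. We obtain
$$M^{2L}\,\mathrm{Av}\,\mu\le C_K\,r_L^{-\gamma}.\tag{13}$$

**Step 2: two distant cells.** Let $Q,Q'$ be separated cells of level $L$, and write $\|g\|_\mu^2=\int|g|^2\mu$. We claim that, for $f\in L^2(Q)$, $g\in L^2(Q')$ and $x\in Q$,
$$|\langle\chi(g)\Psi,\chi(f)\Psi\rangle|\le C_KM^{2L}\|g\|_\mu\|f\|_\mu,\tag{14}$$
$$|\langle\chi(g)\Psi,\chi(x)\Psi\rangle|\le C_KM^{L}\|g\|_\mu\,\mu(x)^{1/2}.\tag{15}$$

Suppose first that $f$ and $g$ are each supported in one of the $M^{2L}$ sets of Sect. 3, and let $\mathcal A$ be the union of these two sets. The scalar product in (14) is
$$I[1,1]=I\big[m_{Q'}+(1-m_{Q'}),\ m_Q+(1-m_Q)\big].$$
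By (7) and (9), $|1-m_Q|^2\le C_KW_L$, and likewise for $Q'$. Lemma 4 and Proposition 5 therefore bound each of the four terms by $C_K\|g\|_\mu\|f\|_\mu$. Splitting a general function into its $M^{2L}$ pieces costs a factor $M^L$, by the Schwarz inequality. This proves (14).

For (15), we repeat the argument with $f$ replaced by a point mass at $x$. The two vectors on the $x$ side are $\Xi_Q^+(x)\Psi$ and $(1-m_Q(x,\zeta))\chi(x)\Psi$. Their squared norms are $\langle\psi^*(x)F\psi(x)\rangle$, with
$$F=\prod_{c\ni x}X_{cc}(x,x)\qquad\text{and}\qquad F=|1-m_Q(x,\zeta)|^2,$$
respectively. In both cases $0\le F\le C_KW_L(x)$, if $C_1$ exceeds the constant $C$ in (7). Also, $F$ involves no particle in $B(x,1)$.

If $a\phi=0$, then $|\phi(z)|e^{|z-x|^2/2}$ is the modulus of a holomorphic function. The mean value inequality gives $|\phi(x)|^2\le\int_{B(x,1)}|\phi|^2$. Hence
$$\langle\psi^*(x)F\psi(x)\rangle\le\langle N_xF\rangle\le C_K\,\mu(x),$$
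and (15) follows.

**Step 3: conclusion.** It suffices to consider large $R$. Choose $L$ with $20r_L\le R<20r_{L+1}$, and tile the plane by cells of level $L$. Points at a distance between $R$ and $4R$ lie in separated cells, and each cell has at most $C_K$ such partners. Let $\Lambda^+$ be the $5R$-neighbourhood of $\Lambda$. Since $\mu$ is bounded, $\Lambda^+\setminus\Lambda$ does not contribute as $N\to\infty$.

Let $g\ge0$ be supported in $R\le|\xi|\le2R$. Apply (15) with the phase of $G$ absorbed into the test function:
$$\int g(\xi)\,|G(x,x+\xi)|\,d^2\xi\le C_KM^L\mu(x)^{1/2}\Big(\int g(\xi)^2\mu(x+\xi)\,d^2\xi\Big)^{1/2}.$$
Averaging over $x\in\Lambda$ and using the Schwarz inequality, we find
$$\int g\,\mathcal G_N\le C_KM^L\|g\|_2\,|\Lambda|^{-1}\int_{\Lambda^+}\mu .$$
Take the supremum over $\|g\|_2=1$ and use (13). This proves (a).

Next, let $\varphi\in C_c^\infty(\{1<|\xi|<4\})$, and consider
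$$\frac1{|\Lambda|}\iint1_\Lambda(x)\,\varphi\Big(\frac{y-x}R\Big)e^{ik\cdot(y-x)}G(x,y)\,d^2x\,d^2y .$$
Split the integral into the pairs of cells that contribute. In each pair, write $\varphi$ as a Fourier integral. The weight then factorizes, and (14) applies with $|f|\le1_Q$ and $|g|=1_{Q'}$. The sum is at most $C_KM^{2L}|\Lambda|^{-1}\int_{\Lambda^+}\mu$, uniformly in $k$. Hence, by (13),
$$\sup_k\Big|\int\varphi(\xi/R)\,e^{ik\cdot\xi}\,\bar G(\xi)\,d^2\xi\Big|\le \mathrm{const}\cdot R^{-\gamma}.\tag{16}$$
Since $\bar G$ is bounded, this is the Littlewood–Paley criterion for $n\in C^\gamma$ at non-integer $\gamma$. The range of $\gamma$ is open, so (b) follows. ∎

**Corollary.** *Suppose that $\bar G(\xi)=|\xi|^{-3/2-\eta'}[A'\cos(k_F|\xi|+\delta)+o(1)]$ as $|\xi|\to\infty$, with $A'\ne0$ and $k_F>0$. Then $\eta'\ge\min(q/2,\sigma)$.*

*Proof.* Take $\varphi\ge0$ radial and nonzero, and average the integral in (16) over the circle $|k|=k_F+t/R$. The asymptotics of the Bessel function $J_0$ gives a nonzero constant times
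$$R^{-\eta'}\Big[\int\varphi(s)\,s^{-1-\eta'}\cos(ts-\delta-\pi/4)\,ds+o(1)\Big].$$
The integral is nonzero for some $t$. Thus $\eta'\ge\gamma$ for every admissible $\gamma$. ∎

We now specialize to three classes of interactions.

**i) Coulomb interactions ($\alpha=1$).** By Proposition 1, the theorem holds unconditionally for ground states, with every $\gamma<1$. The mean square (1) decays faster than in a LFL by almost a full power of $R$. This excludes, for the exact composite fermion field, the LFL scenario left open in [1]. At $\nu=\frac12$, the bound $\eta'\ge1$ reaches the value proposed in [12,13].

**ii) Other power laws ($0<\alpha<2$).** The theorem holds unconditionally with every $\gamma<\min(q/2,\,2-\alpha)$. The jump is absent for all these $\alpha$. Part (a) improves on (1) whenever $\alpha<3/2$.

**iii) Screened interactions ($\alpha=2$).** Here we do not derive (2). If the structure factor is bounded, then $\sigma=2$. The bound $\eta'\ge q/2$ then holds at both $\nu=\frac12$ and $\nu=\frac14$.

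**Remark 1.** The decay proved here comes from the magnetoplasmon. The density-current coupling responsible for it is absent from the transverse model of [1]. This is why our result also holds for $\alpha<1$. We do not determine the threshold $\alpha=d-1$ of that model, or the additional decay due to the overdamped transverse mode.

**Remark 2.** We prove the accelerated decay required of a MFL, but no lower bound that would exclude exponential decay. The theorem concerns the flux-attached field in the LLL limit. It does not exclude a Fermi surface of the neutral quasiparticles of [11,14], or $2k_F$ singularities in density correlations.

## Appendix A: Density Fluctuations in the Lowest Landau Level

**Proof of (3).** Let $T_f$ be the compression of $f\ge0$ to the LLL, so that $\operatorname{tr}T_f=\int f/\pi$. On antisymmetric vectors,
$$\Gamma(1+T_f)\le\det(1+T_f)\le e^{\operatorname{tr}T_f}.$$
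This is the first bound.

If $N'$ counts the particles in $B(y,3r_j)$, then $D_j(y)\le r_j^{-2}N'+9$. The first bound gives
$$\langle e^{tN'/r_j^2}\rangle\le\exp\big[9r_j^2(e^{t/r_j^2}-1)\big],$$
which is bounded uniformly in $j$. Since $\sum_{j\le\ell}r_j/r_\ell\le2$, convexity gives the second bound.

**Proof of (4).** Let $r=r_j$ and $F=(1-r^2\nabla^2)^{-1}(\varrho-\rho1_\Lambda)$. If $B(y,3r)\subset\Lambda$, every test function in the definition of $D_j(y)$ satisfies
$$\varrho(f)-\rho\int f=\int F\,(1-r^2\nabla^2)f .$$
Hence $D_j(y)^2\le Cr^{-2}\int_{B(y,3r)}F^2$. Integrate over $y$, and use Plancherel's theorem and (2). The boundary layer is negligible by (3), so $\mathrm{Av}\langle D_j^2\rangle\le Cr_j^{-\sigma}$. Since $\sigma\le2$, the Schwarz inequality gives (4).

**Proof of Proposition 1.** We use Onsager's positivity argument. With $\sigma=2-\alpha$, we have $\hat v=c_0|k|^{-\sigma}$ for some $c_0>0$. Write $v=v_1+v_2$, where $\hat v_2=c_0(1+k^2)^{-\sigma/2}$.

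The Bessel kernel $v_2$ is nonnegative and has integral $c_0$. Its contribution to $H_N$ is therefore at least $-\rho c_0N$. The function $\hat v_1$ is integrable, so
$$\frac{\langle H_N\rangle}N\ge\frac1{8\pi^2}\int\hat v_1S_N\,d^2k-\frac{v_1(0)}2-\rho c_0 .$$
By concavity of $t^{\sigma/2}$, and for $s\ge1$,
$$\hat v_1(k)\ge\frac{c_0\sigma}2\,\frac{|k|^{-\sigma}}{1+k^2}\ge\frac{c_0\sigma}2\,\frac{s^{\sigma}}{(1+s^2k^2)^2}.$$
This proves (2).

For the upper bound we use Lieb's variational principle [16]. It states that if $v\ge0$, $0\le T\le1$ and $\operatorname{tr}T=N$, there is a mixed $N$-fermion state with one-body density matrix $T$ whose energy is at most the Hartree–Fock energy of $T$.

Take $T=\nu T_{1_\Lambda}$. The state then lies in the LLL. Dropping the negative exchange term, its energy is at most
$$\frac{\rho^2}{8\pi^2}\int\hat v(k)\,(1-e^{-k^2/4})^2\,|\hat1_\Lambda(k)|^2\,d^2k\le\mathrm{const}\cdot|\Lambda| ,$$
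because $\hat v(k)(1-e^{-k^2/4})^2$ is bounded. ∎

## Appendix B: Construction of the Dressing and Proof of Lemma 3

Let $c$ have side $r=r_{\ell-1}$. Fix a smooth function $\varsigma$ with values in $[0,1]$, equal to $0$ on $[0,4]$ and to $1$ on $[5,\infty)$. For $z_0\in c+Mr\,\mathbb Z[i]$ and $z\in B(z_0,5r)$, put
$$\Pi(z)=z_0+(z-z_0)\,\varsigma(|z-z_0|/r).$$
Elsewhere put $\Pi(z)=z$.

Choose a smooth $\vartheta$ with values in $[0,1]$, supported in $[r,Kr/2]$ and equal to $1$ on $[2r,Kr/4]$, with $|\vartheta^{(h)}(t)|\le Ct^{-h}$ for $h\le3$. Define
$$\theta_c(z)=q\int_{|\Pi(z)-c|}^\infty\vartheta(t)\,\frac{dt}t .$$
This function is constant on each $B(z_0,4r)$ and is supported in $B(c,Kr)\subset Q^*$. By the chain rule,
$$|\nabla^hw_c(z)|\le\frac{C\,r^{-h}}{r+|z-c|}\qquad(h\le3).\tag{B.1}$$

The function $w_c$ is supported in the annulus $4r\le|z-c|\le Kr$. Let $\mathcal E$ be the part of this annulus that lies in one of the discs $B(z_0,5r)$ or has $|z-c|\ge Kr/4$. On the rest of the annulus, $w_c=\overline{\beta_c}$. Summing over the discs gives
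$$\int_{\mathcal E}|z-c|^{-2}d^2z\le C(1+M^{-2}\ln K)\le C.\tag{B.2}$$
Finally, $\bar\partial(\pi z)^{-1}=\delta$ implies
$$\int\beta_\zeta w_c\,d^2z=\frac{\pi q}2\,\theta_c(\zeta).\tag{B.3}$$

**(a)** The points $\zeta,\zeta'$ are at distance at least $r$ from the supports of $w_c$ and $w_{c'}$. By (B.1), $|b-1|\le Cr^{-2}$, which is at most $\frac12$ for large $K$, since $r\ge K$.

Thus $\ln X_{cc'}=\varrho(\ln b)$. The function $\ln b$ is supported in $Q^*\subset B(y,3r_\ell)$ and satisfies $|\nabla^h\ln b|\le C_Kr_\ell^{-2-h}$ for $h\le2$. Hence
$$\Big|\ln X_{cc'}-\rho\int\ln b\Big|\le C_KD_\ell(y).$$

Moreover,
$$\ln b=-\beta_{\zeta'}w_c-\overline{\beta_\zeta w_{c'}}+\overline{w_{c'}}w_c+O(r^{-4}).$$
We integrate, using (B.3), $\theta_c(\zeta')=\theta_c(c')$ and $\theta_{c'}(\zeta)=\theta_{c'}(c)$. The imaginary part of $\overline{w_{c'}}w_c$ is a Jacobian and integrates to zero. We find $|\rho\int\ln b-E_{cc'}|\le C_Kr_\ell^{-2}$, where
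$$E_{cc'}=-\frac{\nu q}2\big(\theta_c(c')+\theta_{c'}(c)\big)+\frac\nu{4\pi}\int\nabla\theta_c\cdot\nabla\theta_{c'} .$$
This number is real and symmetric, and it is bounded by $C_K$.

For $c'=c$, (B.1)–(B.3) give
$$E_{cc}=\rho\int_{4r\le|z-c|\le Kr}\big(|w_c-\overline{\beta_c}|^2-|\beta_c|^2\big)\,d^2z\ \le\ C-\eta\ln K .$$

**(b)** On the support of $w_c$ we have $|\beta_\zeta-\beta_c|\le Cr|z-c|^{-2}$, and likewise for $\zeta'$. There, (6) and (B.1) give
$$\big|b-(1-|\beta_c|^2)\big|\le\omega_c:=C\Big(\frac{1_{\mathcal E}}{|z-c|^2}+\frac r{|z-c|^3}+\frac1{r^2|z-c|^2}\Big).$$
Off the support, $b=1$ and we put $\omega_c=0$. For large $K$, both $|\beta_c|^2$ and $\omega_c$ are at most $1$ on the support. Hence $|b|\le1+\omega_c$. By (B.2) and $r^{-2}\ln K\le1$, we have $\int\omega_c\le C$.

**(c)** Let $c_0\subset\dots\subset c_j=e$ be the cells containing $y$. Then
$$\ln m_e(y,\zeta'')=\sum_{i=1}^j\varrho(f_i),\qquad f_i=\ln(1-\beta_{\zeta''}w_{c_{i-1}}).$$
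The function $f_i$ is supported in $c_i^*\subset B(y,3r_i)$, at distance at least $6r_j$ from $\zeta''$. Therefore
$$|\nabla^hf_i|\le C_K\,(r_i/r_j)\,r_i^{-2-h}\qquad(h\le2).$$
Since $\theta_{c_{i-1}}(\zeta'')=0$, the linear term of $f_i$ integrates to zero by (B.3). Thus $|\int f_i|\le C_Kr_j^{-2}$. It follows that
$$|\ln m_e|\le C_K\sum_{i=1}^j\Big(\frac{r_i}{r_j}D_i(y)+r_j^{-2}\Big)\le C_K\Delta_j(y)\le C_K\Delta_\ell(y).\qquad∎$$
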